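\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caF}{\mathcal{F}}

\title{The modified Xiao conjecture for totally ramified\\ cyclic covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the modified Xiao conjecture $q_f\le g/2+1$ for every non-isotrivial fibred surface whose general fibre is a totally ramified cyclic cover of $\mP^1$. The genus, the degree, the exponents and the motion of the branch points are arbitrary, and the bound is attained. This class contains families for which the same inequality fails for the rank of the flat part of the Hodge bundle. The proof combines a rank two bundle on $\mP^1$, which controls wedge products of eigenforms, with estimates for Galois conjugate Hodge numbers.
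\end{abstract}

\section{Introduction}

When a curve moves in a family, a part of its Jacobian may stay constant, and it is natural to ask how large this part can be. For a fibration $f:S\to B$ of a smooth complex projective surface, with fibres of genus $g\ge2$, the dimension of the constant part is the \emph{relative irregularity} $q_f=q(S)-g(B)$.

Xiao proved that a non-trivial fibration satisfies $q_f\le(5g+1)/6$ \cite{X1}, and that
\begin{equation}\label{xiao}
q_f\le\frac{g+1}{2}
\end{equation}
if $B=\mP^1$ \cite{X2}. He conjectured (\ref{xiao}) for every base, but counterexamples were found by Pirola \cite{Pi} and by Albano and Pirola \cite{AP}. The \emph{modified Xiao conjecture} of Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} is the inequality
\begin{equation}\label{mod}
q_f\le\frac g2+1 .
\end{equation}
It is known for non-trivial isotrivial fibrations \cite{Se}, for hyperelliptic ones \cite{Cai,LZ}, and when the general fibre has maximal Clifford index \cite{BGN}. Families of plane curves are treated in \cite{FNP}. Akaike \cite{Ak} has studied irregular cyclic covering fibrations by means of slope inequalities.

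Cyclic covers of the line present a specific difficulty. Both the slope bound and the Clifford bound have versions for the rank $u_f\ge q_f$ of the unitary flat summand of $f_*\omega_{S/B}$ (see \cite{GST}). However, (\ref{mod}) is false for $u_f$. Among the families of Catanese and Dettweiler \cite{CD} are the curves $y^n=x(x-1)(x-t)$ with $\gcd(n,6)=1$, which have $g=n-1$ and $u_f=2\lfloor n/3\rfloor$. A proof that covers these curves must therefore use that the constant part is defined over $\mQ$.

In this article we prove the conjecture for all \emph{totally ramified} cyclic covers of the line, that is, for the smooth models of
\begin{equation}\label{curve}
y^n=\prod_{i=1}^N(x-x_i)^{a_i},\qquad \gcd(a_i,n)=1,\qquad \sum_i a_i\equiv0\pmod n .
\end{equation}
These include the curves just mentioned, all cyclic covers of prime degree, and the curves $y^n=F(x)$ with $F$ separable of degree prime to $n$ or divisible by $n$.

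\begin{thm}\label{main}
Let $f:S\to B$ be a non-isotrivial fibration of genus $g\geq 2$ whose general fibre is a totally ramified cyclic cover of $\mP^1$ of degree $n$. Then
$$
q_f\le
\begin{cases}
g/2+1 & \text{for every } n,\\
(g+1)/2 & \text{if $n$ is divisible by neither $6$ nor $15$,}\\
g/2 & \text{if $n$ is divisible by none of $4$, $6$, $15$.}
\end{cases}
$$
\end{thm}

The first bound is attained for $n=15$, and the second one for every $n=2^j\ge4$. We do not settle the conjecture for arbitrary fibres, nor for cyclic covers with partial ramification.

Applying the Castelnuovo--de Franchis theorem to eigenforms is an idea used by Chen, Lu and Zuo \cite{CLZ} for Shimura families of superelliptic curves. Comparing Galois conjugate signatures is classical in the study of hypergeometric monodromy \cite{DM,dJN}. What we add is a single bundle that governs all the characters of an arbitrary family at once (Section \ref{s3}), together with arithmetic estimates that hold for any number of branch points (Section \ref{s4}).

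\section{Notations and preliminaries}

This section fixes the notation for families of cyclic covers and reduces Theorem \ref{main} to a count of characters. We write $\varphi$ for Euler's function, $\{x\}$ for the fractional part of $x$, and $\|x\|$ for the distance from $x$ to $\mZ$.

\begin{df}
A \emph{weighted family} consists of a smooth connected affine curve $T$, regular functions $x_1,\dots,x_N$ on $T$ with pairwise distinct values, and rational numbers $\mu=(\mu_1,\dots,\mu_N)\in(0,1)^N$ whose sum $|\mu|$ is an integer. It is \emph{moving} if the configuration $(x_1(t),\dots,x_N(t))$ is not constant modulo $PGL_2$. In that case $N\ge4$.
\end{df}

We freely replace $T$ by an open subset of a finite cover. A dot denotes the derivative with respect to a local coordinate $t$ on $T$.

Let $d$ be the least common denominator of the $\mu_i$, and put $w=\prod(x-x_i)^{\mu_i}$. The curve $C_t$ with function field $\mC(x,w)$ is a cover of $\mP^1$ with cyclic group $G$ of order $d$. Let $H_\mu\subseteq H^1(C_t,\mC)$ be the eigenspace for the character of $dx/w$. Its holomorphic forms are the $P(x)\,dx/w$ with $\deg P\le|\mu|-2$. Its complex conjugate is $H_{\bar\mu}$, where $\bar\mu_i=1-\mu_i$. Hence $H_\mu$ has dimension $N-2$ and Hodge numbers $h^{1,0}=|\mu|-1$ and $h^{0,1}=|\bar\mu|-1$. We set
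$$
r=\frac{N-2}{2},\qquad \delta(\mu)=h^{1,0}-h^{0,1}=\sum_i(2\mu_i-1).
$$
Thus $\delta(\mu)\equiv N \pmod 2$ and $|\delta(\mu)|\le N-2$.

The \emph{fixed part} of $H_\mu$ is the space of classes with finite monodromy orbit. Its dimension $m(\mu)$ is unchanged by finite base change, and after such a base change the fixed part is monodromy invariant. Let $S_\mu$ be a smooth $G$-equivariant projective model of the total space. Let $V_\mu\subseteq H^0(S_\mu,\Omega^1)$ be the eigenspace for the character of $dx/w$. By Deligne's theorem \cite[4.1.1]{De}, $H^1(S_\mu,\mC)$ surjects onto the monodromy invariant classes of $H^1(C_t,\mC)$. The kernel comes from the base, so $G$ acts trivially on it. Therefore restriction identifies the fixed part of $H_\mu$ with $V_\mu\oplus\overline{V_{\bar\mu}}$, and
$$
m(\mu)=\dim V_\mu+\dim V_{\bar\mu}.
$$

We will use the following classical result.

\begin{thm}[Castelnuovo--de Franchis, see {\cite[Chapter X]{Be}}]\label{cdf}
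Let $W$ be a space of holomorphic $1$-forms on a smooth projective surface $S$. If $\dim W\ge2$ and $\omega\wedge\omega'=0$ for all $\omega,\omega'\in W$, then there is a morphism $h:S\to X$ with connected fibres onto a smooth curve such that $W\subseteq h^*H^0(X,\Omega_X^1)$.
\end{thm}

Now let $f$ be as in Theorem \ref{main}. After a base change and the removal of finitely many fibres, it is given by (\ref{curve}) with a moving configuration $x_i(t)$. The non-trivial characters correspond to the non-zero $y\in\frac1n\mZ/\mZ$, with weights $\mu_i=\{a_iy\}$. We write $m(y)$ and $\delta(y)$ for the corresponding numbers.

The classes with finite monodromy orbit form a $\mQ[\mZ/n]$-submodule of $H^1(C_t,\mQ)$. Hence $m(y)$ depends only on the order $d$ of $y$, and we denote it by $m_d$. For every divisor $d>1$ of $n$ put
$$
\delta_d=\min\{|\delta(y)| : y \text{ has order } d\},\qquad \Delta_d=m_d-r .
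$$
Since $2q_f\le\sum\varphi(d)m_d$ and $g=(n-1)r$, we obtain
\begin{equation}\label{sigma}
2q_f-g\le\sigma:=\sum_{d\mid n,\ d>1}\varphi(d)\,\Delta_d .
\end{equation}

\section{The velocity bundle}\label{s3}

Here we introduce our main tool. It records the first order motion of the branch points and does not depend on the weights.

\begin{df}
Regard local sections of $\caO_{\mP^1}(k)$ as functions of $x$ with a pole of order at most $k$ at infinity. The \emph{velocity bundle} of a weighted family at $t$ is
$$
\caF_t=\{(P,Q)\in\caO_{\mP^1}\oplus\caO_{\mP^1}(2) : Q(x_i)+\dot x_iP(x_i)=0\text{ for all } i\}.
$$
It has rank $2$ and degree $2-N$. For general $t$ we write $\caF_t\cong\caO(a)\oplus\caO(b)$ with $a\ge b$, and we put $\beta=a-b$. Thus $\beta\equiv N\pmod2$.
\end{df}

\begin{lem}\label{bundle}
Every weighted family satisfies $m(\mu)\le\max(|\delta(\mu)|,\beta)$. Moreover:
\begin{enumerate}
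\item[(a)] if $\delta(\mu)>\beta$, then $V_{\bar\mu}=0$, so the fixed part of $H_\mu$ has type $(1,0)$;
\item[(b)] if $|\delta(\mu)|\le\beta$, then any two forms in $V_\mu+V_{\bar\mu}$ have zero wedge product.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega\in V_\mu$ as $(P\,dx+Q\,dt)/w$, with $P,Q$ rational in $x$. Near a point over $x_i$ there are coordinates $(z,t)$ with $x-x_i(t)=z^{d_i}$, where $d_i$ is the denominator of $\mu_i$. In these coordinates
$$
\omega=\frac{d_iz^{d_i-1}P\,dz+(Q+\dot x_iP)\,dt}{z^{d_i\mu_i}\cdot(\text{unit})}.
$$
So $P$ is regular at $x_i$ and $Q+\dot x_iP$ vanishes there. Regularity at the other points says that $P$ and $Q$ are polynomials of degrees at most $|\mu|-2$ and $|\mu|$. With $\delta=\delta(\mu)$, we get for general $t$ an injection
$$
V_\mu\hookrightarrow H^0\bigl(\caF_t(|\mu|-2)\bigr),\qquad
\caF_t(|\mu|-2)\cong\caO\Bigl(\frac{\delta+\beta}2-1\Bigr)\oplus\caO\Bigl(\frac{\delta-\beta}2-1\Bigr).
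$$
The same holds for $\bar\mu$, with $-\delta$ in place of $\delta$. Adding dimensions gives
$$
m(\mu)\le\tfrac12|\delta+\beta|+\tfrac12|\delta-\beta|=\max(|\delta|,\beta).
$$
In case (a) both summands for $\bar\mu$ have negative degree. In case (b) the second summand has negative degree for both $\mu$ and $\bar\mu$. Then all the pairs $(P,Q)$ lie in twists of one line subbundle of $\caF_t$, so they are proportional over $\mC(x)$. The wedge products vanish along a general fibre, and hence identically.
\end{proof}

In case (b) the fixed part comes from a constant curve, and the Hurwitz formula bounds its dimension.

\begin{lem}\label{pencil}
Consider a moving family with $|\delta(\mu)|\le\beta$ and $\dim(V_\mu+V_{\bar\mu})\ge2$, and put $m=m(\mu)$. There is a constant $G$-cover $X\to\mP^1$ with exactly $m+2$ branch points $z_j$ such that, for general $t$, the cover $C_t$ is its normalized pull-back under a map $\gamma_t:\mP^1\to\mP^1$. This map has degree $e\ge2$ and has a critical value different from all the $z_j$. Furthermore
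$$
N\ge e(m-2)+6,\qquad\text{and}\qquad N\ge e(m-1)+5\ \text{ if } d=3 .
$$
\end{lem}

\begin{proof}
Lemma \ref{bundle} and Theorem \ref{cdf} give $h:S_\mu\to X$. The group $G$ preserves $V_\mu+V_{\bar\mu}$, so it permutes the fibres of $h$ and acts on $X$. This action is faithful because the character of $dx/w$ is faithful. The restriction of $h$ to $C_t$ is equivariant and non-constant. Hence $X/G\cong\mP^1$, and $C_t$ is the normalized pull-back of $X$ under the induced map $\gamma_t$.

The eigenspace of $H^1(X,\mC)$ for our character pulls back into the fixed part of $H_\mu$. By the choice of $h$ it fills the fixed part. So it has dimension $m$, and $X\to\mP^1$ has $m+2$ branch points.

Up to isomorphism, only finitely many maps of degree $e$ are unramified outside the $z_j$. Since the family is moving, $\gamma_t$ has another critical value for general $t$. Thus $e\ge2$, and the ramification indices $e_p$ at the points $p$ over the $z_j$ satisfy
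$$
\sum_p(e_p-1)\le2e-3 .
$$
Let $d_0\ge2$ be the least ramification index of $X\to\mP^1$ over the $z_j$. Exactly $N$ of the points $p$ are branch points of $C_t$, and for them $e_p-1\ge(1-1/d_0)(e_p-1)$. The others have $e_p\ge d_0$, hence $e_p-1\ge(1-1/d_0)e_p$. Therefore
$$
\Bigl(1-\frac1{d_0}\Bigr)\bigl(e(m+2)-N\bigr)\le2e-3 .
$$
The first inequality of the statement follows from $d_0\ge2$. The second follows from $d_0=3$ and integrality.
\end{proof}

\begin{cor}\label{large}
In the situation of Theorem \ref{main}, every divisor $d>1$ of $n$ satisfies
$$
m_d\le\max(\delta_d,\beta).
$$
If $m_d>r$, then $\delta_d\ge m_d$ and $\delta_d\ge\beta+2$.
\end{cor}

\begin{proof}
Since the cover is totally ramified, all the characters have the same branch points, and hence the same $\beta$. Choose one of order $d$ with $|\delta(\mu)|=\delta_d$. Lemma \ref{bundle} gives the first claim. By parity, it remains to show that $\delta_d\le\beta$ implies $m_d\le r$.

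If $\dim(V_\mu+V_{\bar\mu})\ge2$, Lemma \ref{pencil} gives $N\ge2m_d+2$. Otherwise either $m_d\le1\le r$, or $d=2$ and $m_2=2$. In the last case $N\ge6$: indeed $N$ is even, and for $N=4$ the curves $C_t$ form a non-isotrivial elliptic family, which has no fixed part.
\end{proof}

For characters of order $6$ we will also need two cases in which few points move.

\begin{lem}\label{few}
Consider a weighted family.
\begin{enumerate}
\item[(a)] If exactly one of the $x_i$ is non-constant and $|\bar\mu|\ge2$, then $V_\mu=0$.
\item[(b)] If there are six constant points of weight $5/6$, two non-constant points of weight $1/2$, and no others, then $\dim V_\mu\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega=(P\,dx+Q\,dt)/w\in V_\mu$ as before. The polynomial $Q$ vanishes at every constant $x_i$.

In case (a) we have $\deg Q\le|\mu|\le N-2$, so $Q=0$. Since $\omega$ is closed, $P/w$ is locally independent of $t$. But if $P\ne0$, this function is branched at the non-constant point. Hence $P=0$.

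In case (b), let $\Phi$ be the monic sextic vanishing at the constant points. Let $b_1,b_2$ be the other two points and put $A=(x-b_1)(x-b_2)$, so that $w=\Phi^{5/6}A^{1/2}$. Here $\deg P\le4$ and $Q$ is a scalar multiple of $\Phi$. Thus $P$ belongs to
$$
K_t=\Bigl\{P:\ \deg P\le4,\ \ \frac{\dot b_1P(b_1)}{\Phi(b_1)}=\frac{\dot b_2P(b_2)}{\Phi(b_2)}\Bigr\},
$$
which has dimension $4$ for general $t$.

Suppose that $\dim V_\mu=4$. Then the spaces $K_t\,dx/w$ form a flat subbundle of $H_\mu$. Fix a general $t_0$ and put $R=x-b_2(t_0)$. We have $RA\in K_t$ for all $t$. The Gauss--Manin derivative of $RA\,dx/w$ is the holomorphic form $\frac12R\dot A\,dx/w$, so $R\dot A\in K_{t_0}$. This is false, because at $t_0$ the polynomial $R\dot A$ vanishes at $b_2$ and takes the value $-\dot b_1(b_1-b_2)^2\ne0$ at $b_1$.
\end{proof}

\section{Galois conjugate Hodge numbers}\label{s4}

By Corollary \ref{large}, a divisor $d$ contributes positively to (\ref{sigma}) only if every character of order $d$ has very unequal Hodge numbers. In this section we determine how unequal they can be. We keep $N\ge4$ and the exponents of (\ref{curve}).

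Put $\lambda(x)=2\{x\}-1$, so that $\delta(y)=\sum_i\lambda(a_iy)$. For $2x\notin\mZ$ let $s(x)=\pm1$ be the sign of $\lambda(x)$. Then
\begin{equation}\label{id}
2\lambda(x)-\lambda(2x)=s(x),\qquad
\lambda(x)+\lambda(x+\tfrac12)=\lambda(2x),\qquad
\lambda(x)-\lambda(x+\tfrac12)=s(x).
\end{equation}
If $n$ is even, all the $a_i$ are odd. In that case $N$ is even, $\delta_2=0$, and
\begin{equation}\label{dist}
\delta(y)+\delta(y+\tfrac12)=\delta(2y)\qquad(2y\ne0).
\end{equation}

\begin{lem}\label{odd}
Let $d>1$ be odd. If $d\ne15$, then $\delta_d\le r$. If $d=15$, then $\delta_{15}\le N/2$. In case of equality, $\delta(2y)=\delta(y)=\pm N/2$ for all $y$ of order $15$, and all the ratios $a_i/a_1$ lie in $\{1,2,4,8\}$ modulo $15$.
\end{lem}

\begin{proof}
For $d\ne15$ it is enough to prove $\delta_d<3N/7$. This gives $2\delta_d<N-1$ if $N\ge7$, and it gives $\delta_d\le r$ by parity if $N=4,5,6$. So in all cases we may assume $\delta_d>N/3$.

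Let $U_d\subset\mQ/\mZ$ be the set of elements of order $d$, and let $\varepsilon(y)$ be the sign of $\delta(y)$ on $U_d$. By (\ref{id}) we have $|2\delta(y)-\delta(2y)|\le N$, which forces $\varepsilon(2y)=\varepsilon(y)$. Multiplication by $a_i$ permutes the orbits $O$ of the doubling map on $U_d$. Hence
\begin{equation}\label{theta}
\delta_d\le\frac1{\varphi(d)}\sum_i\sum_{y\in U_d}\varepsilon(y)\lambda(a_iy)\le N\theta(d),
\qquad
\theta(d):=\frac1{\varphi(d)}\sum_O\Bigl|\sum_{y\in O}\lambda(y)\Bigr| .
\end{equation}

The number $\theta(d)$ is at most the mean over $U_d$ of $\frac12|\lambda(y)+\lambda(2y)|=\bigl|1-3\|y\|\bigr|$. For odd $\ell$, summing arithmetic progressions gives
$$
\sum_{k=0}^{\ell-1}\bigl|1-3\|k/\ell\|\bigr|=
\begin{cases}
5\ell/12+7/(12\ell)&\text{if } 3\nmid \ell,\\
5\ell/12-3/(4\ell)&\text{if } 3\mid \ell .
\end{cases}
$$
Write $d=3^jc$ with $3\nmid c$. By M\"obius inversion, the mean in question equals
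$$
\frac5{12}+\frac{\kappa_j}{c^2}\prod_{p\mid c}(-p),\qquad
\kappa_0=\frac7{12},\quad\kappa_1=-\frac5{12},\quad\kappa_j=\frac1{4\cdot9^{j-1}}\ \ (j\ge2),
$$
where $p$ runs over primes. Since $3/7-5/12=1/84$, this is less than $3/7$ unless $d=9$, $d=35$, or $d=3p$ for a prime $5\le p\le31$.

These cases are computed directly. By (\ref{id}), the sum of $\lambda$ over an orbit is the number of its elements in $(\frac12,1)$ minus the number in $(0,\frac12)$. One finds
$$
\begin{array}{c|ccccccccccc}
d&9&15&21&33&35&39&51&57&69&87&93\\ \hline
\theta(d)&0&1/2&1/3&0&1/6&1/3&3/8&0&0&3/14&1/5
\end{array}
$$
This proves both inequalities.

If $\delta_{15}=N/2$, both inequalities in (\ref{theta}) are equalities. The first one gives $|\delta(y)|=N/2$ on $U_{15}$, and hence $\delta(2y)=\delta(y)$. There are two orbits, $\pm\frac1{15}\{1,2,4,8\}$, and $\varepsilon$ is odd. So the inner sum for the index $i$ is $4$ or $-4$, according to the coset of $\{1,2,4,8\}$ containing $a_i$. The second equality forces all these cosets to coincide.
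\end{proof}

\begin{lem}\label{twice}
If $d=2c$ with $c\ge5$ odd, then $\delta_d\le N/2$.
\end{lem}

\begin{proof}
Let $\zeta(x)=\lambda(x+\frac12)$, so that $\zeta(x)=2x$ on $(-\frac12,\frac12)$. For $y\in U_c$ put
$$
\eta(y)=\delta(y+\tfrac12)=\sum_i\zeta(a_iy),
$$
and suppose that $|\eta(y)|>N/2$ for all $y\in U_c$.

The function $2\zeta(x)+\zeta(2x)-\zeta(4x)$ is odd. On the four open intervals of length $1/8$ that make up $(0,\frac12)$ it takes the values $0,2,0,2$. Hence
$$
|2\eta(y)+\eta(2y)-\eta(4y)|\le2N .
$$
So the signs of $\eta(y),\eta(2y),\eta(4y)$ are never $(+,+,-)$ or $(-,-,+)$. By (\ref{dist}) we have $\eta(y)=\delta(2y)-\delta(y)$, so $\eta$ sums to zero on each doubling orbit and its sign is not constant there. It follows that the signs alternate.

Consequently $|2\eta(y)-\eta(2y)|>3N/2$ for every $y$. The function $2\zeta(x)-\zeta(2x)$ vanishes for $\|x\|<1/4$ and equals $\pm2$ for $1/4<\|x\|<1/2$. Thus, for every $y$, fewer than $N/4$ indices satisfy $\|a_iy\|<1/4$. Averaging over $y$, fewer than $\varphi(c)/4$ elements of $U_c$ satisfy $\|y\|<1/4$.

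On the other hand, for odd $\ell$ there are $(\ell\pm1)/2$ residues $k$ with $\|k/\ell\|<1/4$. If $c$ has $v$ distinct prime factors, M\"obius inversion gives at least $\varphi(c)/2-2^{v-1}$ such elements in $U_c$. Every odd $c\ge5$ satisfies $\varphi(c)\ge2^{v+1}$, so this number is at least $\varphi(c)/4$, a contradiction.
\end{proof}

\begin{lem}\label{four}
Let $d=2^jc$ with $c$ odd and $j\ge2$. Then $\delta_d\le N/2$. If equality holds, then $\delta_{2^ic}=0$ for $1\le i<j$, and $\delta_c<N/2$ when $c>1$.
\end{lem}

\begin{proof}
The set $U_d$ is stable under $y\mapsto y+\frac12$. By (\ref{id}),
$$
|\delta(y)|+|\delta(y+\tfrac12)|=\max\Bigl(|\delta(2y)|,\ \Bigl|\sum_is(a_iy)\Bigr|\Bigr)\le N ,
$$
which gives the inequality.

Assume that $\delta_d=N/2$. Since $|\delta(2y)|\le N-2$, the sign $s(a_iy)$ is independent of $i$ for every $y\in U_d$. Moreover $\delta(y)=-\delta(y+\frac12)=\pm N/2$. So $\delta$ vanishes on $U_{d/2}$. By (\ref{dist}) it then vanishes on $U_{2^ic}$ for $1\le i<j$.

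Suppose that also $c>1$ and $\delta_c\ge N/2$. Then $c=15$ and we are in the equality case of Lemma \ref{odd}. We use a character argument in the manner of \cite{KR}. If $\psi$ is an odd primitive Dirichlet character modulo $d$, then $\psi(k+d/2)=-\psi(k)$. Hence, summing over the units $0<k<d$,
$$
\sum_k\psi(k)s(k/d)=\frac4d\sum_k\psi(k)k\ne0
$$
by the non-vanishing of the generalized Bernoulli number $B_{1,\psi}$ \cite[Chapter 4]{Wa}. Multiplication by $a_i/a_1$ preserves $s$ on $U_d$, so $\psi(a_i/a_1)=1$.

Apply this to $\psi=\psi_2\psi_3\psi_5^{\pm1}$, where $\psi_2$ is odd and primitive modulo $2^j$, $\psi_3$ is non-trivial modulo $3$, and $\psi_5$ has order four modulo $5$. We get $a_i/a_1\equiv\pm1\pmod5$. With Lemma \ref{odd}, this gives $a_i/a_1\in\{1,4\}$ modulo $15$. Choose $y\in U_{15}$ with $a_1y=2/15$. Then
$$
\delta(y)+\delta(4y)=N\bigl(\lambda(\tfrac2{15})+\lambda(\tfrac8{15})\bigr)=-\tfrac23N,
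$$
whereas Lemma \ref{odd} says that this sum is $\pm N$.
\end{proof}

\section{Bounds on $q_f$}

We now estimate the sum (\ref{sigma}). Call a divisor $d>1$ of $n$ \emph{large} if $\Delta_d>0$. The previous section shows that $\delta_d\le N/2=r+1$ for every $d\ne6$. The divisor $6$ is a true exception, and we treat it geometrically.

\begin{lem}\label{six}
If $6$ divides $n$ and is large, then
$$
\Delta_6+\Delta_3\le2\qquad\text{and}\qquad 2\Delta_6+2\Delta_3+\Delta_2\le2 .
$$
\end{lem}

\begin{proof}
Since $\delta_2=0$, Corollary \ref{large} gives $\Delta_2\le0$. It is therefore enough to show that either $m_6+m_3\le N-1$, or $m_6+m_3=N$ and $\Delta_2\le-2$.

Every $a_i$ is $\pm1$ modulo $6$, so $\delta_6=2\delta_3$ and $\delta_3\le N/3$. We have $r<m_6\le2\delta_3\le 2N/3$. As $\delta_3$ is even, this forces $\delta_3\ge2$ and $N\ge6$.

Suppose first that $\delta_3>\beta$. Then $m_6+m_3\le3\delta_3\le N$, and
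$$
m_2\le\beta\le N/3-2\le r-2 ,
$$
as required.

Suppose now that $\delta_3\le\beta$. If $m_3\le1$, then $m_6+m_3\le2N/3+1\le N-1$. If $m_3\ge2$, apply Lemma \ref{pencil} to a character of order $3$. When $e\ge3$ it gives $m_3\le(N-2)/3$, so $m_6+m_3<N$.

It remains to treat $e=2$. Let $b_1(t),b_2(t)$ be the critical values of $\gamma_t$. All the points over the $z_j$ are branch points of the triple cover, and at most one of $b_1,b_2$ is among the $z_j$. Since $N$ is even, neither is. So there are $k=N/2=m_3+2\ge4$ points $z_j$, and at least one of $b_1,b_2$ is non-constant.

Let $\mu$ be the weight vector of order $6$ with $\delta(\mu)>0$. By Corollary \ref{large} and Lemma \ref{bundle}(a), the fixed part of $H_\mu$ has type $(1,0)$. The two exponents over $z_j$ agree modulo $3$ and are odd, so they have a common weight $\nu_j\in\{1/6,5/6\}$.

There are exactly two ways to give weights $0$ or $1/2$ to $b_1,b_2$ so that, together with the $\nu_j$, the sum is an integer. Omitting points of weight $0$, we get two weighted families $\mu',\mu''$. Their rank one local systems on the punctured line both pull back to that of $\mu$, and they differ by the quadratic character of $\gamma_t$. Hence, after a finite base change, there is an isomorphism of variations of Hodge structure
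$$
H_\mu\cong H_{\mu'}\oplus H_{\mu''}.
$$

If $k$ is odd, then $k\ge5$, and each of $\mu',\mu''$ involves exactly one of $b_1,b_2$. We have $|\bar\mu'|=|\bar\mu''|\ge5/6+1/2>1$, so both summands have $h^{0,1}>0$. Neither $b_i$ is constant, since otherwise a whole summand would lie in the fixed part. Lemma \ref{few}(a) then gives $m_6=0$, a contradiction.

If $k$ is even, we may take $\mu'=\nu$ and $\mu''=(\nu,\frac12,\frac12)$. The summand $H_{\mu'}$ is constant, so it has type $(1,0)$. This means $\sum(1-\nu_j)=1$. Since $k\ge4$, it follows that $k=6$ and that all $\nu_j=5/6$. Thus $N=12$ and $m_3=4$. By Lemma \ref{few} we have $\dim V_{\mu''}\le3$, so $m_6\le4+3$ and $m_6+m_3\le N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{sigma}), it suffices to bound $\sigma$ by $2$, $1$ and $0$ in the three cases of the statement. If no divisor is large, then $\sigma\le0$. So we assume that there is a large divisor.

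\emph{Case 1: $n$ is odd.} By Corollary \ref{large} and Lemma \ref{odd}, the only large divisor is $15$, and $r<\delta_{15}\le r+1$. The numbers $\beta,\delta_3,\delta_5$ are smaller than $\delta_{15}$ and have the same parity, so they are at most $r-1$. Hence $\Delta_{15}\le1$ and $\Delta_3,\Delta_5\le-1$. This gives $\sigma\le8-2-4=2$.

\emph{Case 2: the only large divisor is $6$.} Lemma \ref{six} gives $\sigma\le2$.

\emph{Case 3: $n$ is even and some divisor other than $6$ is large.} Now $r$ is an integer, and a large divisor $d\ne6$ has $\delta_d=r+1$. Corollary \ref{large} gives $\beta\le r-1$. All the $\delta_d$ have the parity of $r+1$. Hence every divisor $d\neq 1,6$ is of one of two kinds:
\begin{itemize}
\item \emph{critical}: $\delta_d=r+1$ and $\Delta_d\le1$;
\item \emph{non-critical}: $\delta_d\le r-1$ and $\Delta_d\le-1$.
\end{itemize}
For each odd $c\mid n$, let $\sigma_c$ be the part of $\sigma$ that comes from the divisors $2^ic>1$.

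Suppose that some $2^jc$ with $j\ge2$ is critical, and take $j$ maximal. By Lemma \ref{four}, all the other divisors $d=2^ic>1$ satisfy $\delta_d\le r-1$, and hence $\Delta_d\le-1$. Since $\varphi(2^jc)=\sum_{i<j}\varphi(2^ic)$, we get $\sigma_c\le0$ if $c>1$, and $\sigma_c\le1$ if $c=1$.

Suppose instead that no $2^jc$ with $j\ge2$ is critical.
\begin{itemize}
\item If $c=1$, then $\sigma_1\le0$, because $\delta_2=0$.
\item If $c\ge5$, then $c$ and $2c$ are not both critical. Indeed, if $c$ is critical, Lemma \ref{odd} and (\ref{dist}) give $c=15$ and $\delta_{30}=0$. As $\varphi(c)=\varphi(2c)$, we get $\sigma_c\le0$.
\item If $c=3$, then $3$ is non-critical, so $\sigma_3\le0$ unless $6$ is large. If $6$ is large and $4\mid n$, Lemma \ref{six} gives $\sigma_3\le2(\Delta_3+\Delta_6)-\varphi(12)\le0$.
\end{itemize}

We conclude as follows. If $6$ is large and $4\nmid n$, then
$$
\sigma\le\sigma_1+\sigma_3=\Delta_2+2\Delta_3+2\Delta_6\le2 .
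$$
Otherwise $\sigma\le\sigma_1\le1$, and $\sigma_1\le0$ unless $4\mid n$.

Thus $\sigma\le2$ in all cases. The value $2$ can only occur if $6$ or $15$ divides $n$, and a positive value can only occur if $4$, $6$ or $15$ divides $n$.
\end{proof}

\begin{cor}
If the general fibre of a non-isotrivial fibration of genus $g\ge2$ is a cyclic cover of $\mP^1$ of prime degree, then $q_f\le g/2$.
\end{cor}

\begin{rmk}
The first two bounds of Theorem \ref{main} are sharp. Take $N=4$ and let the cross-ratio vary. Suppose that every character of order $d$ has $|\mu|\in\{1,3\}$. Then the monodromy on the corresponding rational summand of $H^1$ preserves a lattice and a definite Hermitian form. So it is finite, and it becomes trivial after a base change.

For $n=15$ and $a=(1,2,4,8)$, a case of Schwarz's classical list, this applies to $d=15$. We obtain $g=14$ and $q_f=8=g/2+1$. For $n=2^j\ge4$ and $a=(1,1,n/2-1,n/2-1)$ it applies to $d=n$. We obtain $g=n-1$ and $q_f=n/2=(g+1)/2$.
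\end{rmk}

\end{document}
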